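\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{\underline{Hom}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Parabolic bundles and Riemann's existence theorem\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Results}

Let $X$ be a smooth projective connected curve of genus $g$ over an algebraically closed field, and let $D$ be a finite set of points of $X$. The essentially finite parabolic bundles on $(X,D)$ form a Tannakian category, whose group we denote by $\pi(X,D)$. In characteristic zero, Riemann's existence theorem determines this group: if $D\neq\emptyset$, it is the profinite free product of $2g+|D|-1$ copies of $\widehat{\mathbb Z}(1)=\varprojlim\boldsymbol\mu_r$. One motivation given in \cite{Bo1} for the passage to root stacks is to reach structure theorems of this kind algebraically, through parabolic bundles.

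We prove such a theorem in characteristic $p>0$. There $\pi(X,D)$ is a non-reduced group scheme. Specialisation from characteristic zero only accounts for its \'etale quotient.

The main result (Theorem \ref{main}) concerns an ordinary curve $X$, for instance $\mathbb P^1$, with $2m$ generic marked points. It gives a surjection
$$\pi(X,D)\twoheadrightarrow \Phi_g*\underbrace{\widehat{\mathbb Z}(1)*\cdots*\widehat{\mathbb Z}(1)}_{m}.$$
Here $\Phi_g$ is the free pro-$p$ group of rank $g$, and the free product is taken among profinite \emph{group schemes}. In particular, every finite group scheme generated by $m$ subgroups of the form $\boldsymbol\mu_r$ is the monodromy group of a parabolic bundle on the line with $2m$ general marked points. The integers $r$ may be divisible by $p$, and there is no hypothesis on $p$, on the height, or of solvability.

On $\mathbb P^1$ the number $2m$ is optimal, already for infinitesimal groups of height one (Theorem \ref{sharp}). Thus the free rank $|D|-1$ of characteristic zero becomes exactly $\lfloor |D|/2\rfloor$ for generic $D$.

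On an arbitrary curve we show that a monodromy group can always be enlarged by subgroups $\boldsymbol\mu_r$, at the cost of marking more points (Theorem \ref{adjoin}). Finally, every finite group scheme is a subquotient of $\pi(\mathbb P^1,\{0,1,\infty\})$ (Theorem \ref{three}).

\subsection{Origins}

For constant groups, these statements belong to the theory of patching, due to Harbater \cite{Ha}. The closest result is Pop's ``half Riemann existence theorem'' \cite{Po}, from which we take the idea of letting the marked points collide in pairs; see also \cite{DE}.

For non-reduced groups, Biswas and Borne \cite{BB} give an existence criterion for abelian tamely ramified torsors. Otabe studies linearly reductive groups \cite{Ot2}, and solvable infinitesimal groups on affine root stacks \cite{Ot1}. Otabe, Tonini and Zhang \cite{OTZ} realise the non-abelian simple infinitesimal groups over the affine line for $p>5$, using their classification. In these last two works the ramification at infinity is unrestricted. The group $\pi(\mathbb P^1,\{0,\infty\})$ is computed in \cite{Zh}.

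Patching depends on the fact that an \'etale torsor is trivial on a formal disc, which is false for infinitesimal torsors. Their deformations are in general obstructed. We do not remove the obstructions. We bound their number, as in Mori's theory of rational curves, and show that the equations they define form a regular sequence. The deformation ring is then flat over the parameters of the curve, and flatness passes to the limit over all finite groups. For arbitrary curves we borrow from Koll\'ar, Miyaoka and Mori the device of smoothing only some of the teeth of a comb \cite[II.7]{Ko}.

\subsection{Limits of this article}

We exhibit a large quotient of $\pi(X,D)$, but we do not determine the group itself. Some hypothesis on the position of $D$ is necessary (Remark \ref{special}), and for three points we only obtain subquotients.

Since $H^1(\mathbb P^1,\mathcal O)=0$, the group $\pi(\mathbb P^1,D)$ has no non-trivial unipotent quotient. One may ask whether, as $D$ varies, this is the only restriction on its finite quotients. We have not been able to decide this. The method says nothing about groups such as $U\rtimes\mathbb Z/2$, with $U$ infinitesimal and unipotent, which are not generated by subgroups $\boldsymbol\mu_r$.

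\section{Essentially finite parabolic bundles}

Throughout, $k$ is algebraically closed of characteristic $p>0$, and $X$ is a smooth projective connected curve over $k$.

\subsection{The fundamental group scheme}\label{fund}

Let $\mathfrak X_r$ be the stack of $r$-th roots of $D$. Vector bundles on $\mathfrak X_r$ are the same as parabolic bundles on $(X,D)$ with weights in $\frac1r\mathbb Z$. This is proved in \cite{Bo1} for $r$ prime to $p$, and in \cite[Theorem 6.1]{BV1} in general.

Fix a point $o\in X(k)-D$. By \cite[Theorems 5.7 and 7.9]{BV2}, the essentially finite bundles on $\mathfrak X_r$ are the representations of Nori's group scheme $\pi^N(\mathfrak X_r,o)$. Following \cite{Bo2}, we put
$$\pi(X,D)=\varprojlim_r\pi^N(\mathfrak X_r,o).$$
Up to isomorphism, this group does not depend on $o$.

Let $G$ be a finite group scheme. Homomorphisms $\pi^N(\mathfrak X_r,o)\to G$ correspond to $G$-torsors $P\to\mathfrak X_r$ with a point above $o$. If $G'$ is the image of the homomorphism, then $H^0(P,\mathcal O_P)=k[G]^{G'}$. So the homomorphism is surjective if and only if $h^0(P,\mathcal O_P)=1$.

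We shall also take roots along disjoint sections of the smooth locus of a family of nodal curves. These stacks are tame. Direct image to the coarse curve is therefore exact, commutes with base change, and preserves coherence and flatness \cite{AOV}. In particular, coherent cohomology on the fibres vanishes in degrees at least $2$, and the semicontinuity theorem holds.

\subsection{Free products}

Let $\Phi_g$ be the free pro-$p$ group of rank $g$, viewed as a pro-constant group scheme. Consider finite $k$-group schemes $G$ equipped with homomorphisms
$$\phi:\Phi_g\to G,\qquad \lambda_1,\dots,\lambda_m:\widehat{\mathbb Z}(1)\to G$$
whose images generate $G$, that is, lie in no proper closed subgroup scheme. Between two such objects there is at most one morphism, and it is surjective. Any two are dominated by a third, a subgroup of their product.

\begin{defi}
The limit of this system is denoted by $\mathbf F_{g,m}$. We write $\mathbf F_m=\mathbf F_{0,m}$.
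\end{defi}

The next lemma gives some of the finite quotients of these groups.

\begin{lem}\label{gen}
Each of the following is generated by subgroups of the form $\boldsymbol\mu_r$:
\begin{enumerate}
\item the kernel $\GL_{n,h}$ of the $h$-th Frobenius morphism of $\GL_n$;
\item any simple group scheme of height one other than $\boldsymbol\alpha_p$.
\end{enumerate}
Moreover, every finite group scheme embeds in a finite group scheme generated by such subgroups.
\end{lem}

\begin{proof}
For (1), choose idempotent matrices $e$ over $\mathbb F_p$ which span $\mathfrak{gl}_n$. Let $G'$ be generated by the images of the homomorphisms $\boldsymbol\mu_{p^h}\to\GL_n$, $t\mapsto 1+(t-1)e$. For $j<h$, the Lie algebra of the $j$-th Frobenius image of $G'$ contains every $e$. So $G'$ has order $p^{hn^2}$, and equals $\GL_{n,h}$.

For (2), let $\mathfrak g$ be the Lie algebra. The subscheme $\{t^{[p]}=t\}$ of $\mathfrak g$ is smooth. Indeed, if $t$ solves the equation modulo an ideal of square zero, then $u=t^{[p]}-t$ commutes with $t$ and has $u^{[p]}=0$, so $t+u$ is a solution. This subscheme is stable under the adjoint action. Since it is reduced, the span of its $k$-points is an ideal, which is restricted by Jacobson's formula. If this ideal is zero, every element of $\mathfrak g$ is $p$-nilpotent and the group is $\boldsymbol\alpha_p$. Otherwise the ideal is $\mathfrak g$, and each non-zero solution $t$ defines a subgroup $\boldsymbol\mu_p$.

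Finally, write a finite group scheme as $G=G^0\rtimes G(k)$. Its regular representation is free over $k[G(k)]$. Six copies of it give an embedding $G\subset\GL_n$ in which $G(k)$ acts by even permutation matrices. Hence $G\subset\GL_{n,h}\rtimes\mathfrak A_n$ for large $h$. The simple group $\mathfrak A_n$ is generated by elements of order prime to $p$, so (1) concludes the proof.
\end{proof}

\section{Torsors on combs}

\subsection{Definition}\label{data}

We fix the following data.
\begin{itemize}
\item A finite group scheme $G$, an integer $r\geq1$, and homomorphisms $\lambda_1,\dots,\lambda_m:\boldsymbol\mu_r\to G$.
\item A finite set $D_0\subset X(k)$, possibly empty, with its stack of $r$-th roots $\mathfrak X$.
\item A closed subgroup $H\subset G$ and an $H$-torsor $Q\to\mathfrak X$ with $h^0(Q,\mathcal O_Q)=1$.
\item Distinct points $o,c_1,\dots,c_m$ of $X(k)-D_0$, and a point of $Q(k)$ above each of them.
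\end{itemize}

\subsubsection{The family of curves}

Let $\Lambda$ be the completed local ring of $X^{2m}$ at $(c_1,c_1,\dots,c_m,c_m)$. Let $a_i,b_i\in X(\Lambda)$ be the universal sections, which both reduce to $c_i$. Choose a local parameter $x_i$ at $c_i$, and put
$$\varepsilon_i=x_i(b_i)-x_i(a_i).$$
The $x_i(a_i)$ and the $\varepsilon_i$ form a regular system of parameters of $\Lambda$.

Let $C$ be the blow-up of $X_\Lambda$ along the disjoint subschemes $a_i\cap\{\varepsilon_i=0\}$. With $y=x_i-x_i(a_i)$, its two charts near $c_i$ are $y=\varepsilon_iu$ and $yv=\varepsilon_i$. So $C$ is a flat family of nodal curves, equal to $X$ wherever all the $\varepsilon_i$ are non-zero. The sections $a_i$ and $b_i$ lift to the disjoint sections $u=0$ and $u=1$ of its smooth locus.

Let $\mathfrak C\to C$ be the stack of $r$-th roots along these $2m$ sections and along $D_0$. Its closed fibre $\mathfrak C_0$ is a comb with handle $\mathfrak X$. The tooth at $c_i$ is
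$$\mathfrak T_i=[\mathbb P^1/\boldsymbol\mu_r],\qquad z^r=u/(u-1),$$
where $z$ is the coordinate on $\mathbb P^1$. It meets the handle at the image of $z=1$, which is not a stacky point.

\subsubsection{The torsor on the closed fibre}

On $\mathfrak X$ take the $G$-torsor induced by $Q$. On $\mathfrak T_i$ take the $G$-torsor induced by $\mathbb P^1\to\mathfrak T_i$ through $\lambda_i$. Glue them by identifying $z=1$ with the chosen point of $Q$ above $c_i$. We obtain a $G$-torsor $P_0\to\mathfrak C_0$, pointed above $o$.

\begin{lem}\label{coh}
Let $W$ be a representation of $G$, and let $\mathcal W$ be the associated bundle on $\mathfrak C_0$. Then
$$H^0(\mathfrak C_0,\mathcal W)=W^H\cap\bigcap_iW^{\lambda_i},\qquad H^0(\mathfrak C_0,\mathcal W(-o))=0,$$
$$h^1(\mathfrak C_0,\mathcal W(-o))=h^1(\mathfrak X,\mathcal W(-o))+\sum_i(\dim W-\dim W^{\lambda_i}).$$
In particular, $h^0(P_0,\mathcal O)=1$ if $H$ and the $\lambda_i$ generate $G$.
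\end{lem}

\begin{proof}
The sections on the handle form $W^H$, since $h^0(Q,\mathcal O_Q)=1$. On the tooth $\mathfrak T_i$ the cohomology is $(H^*(\mathbb P^1,\mathcal O)\otimes W)^{\boldsymbol\mu_r}$. This is $W^{\lambda_i}$ in degree $0$ and zero in degree $1$. In both cases, evaluation at the chosen points is the inclusion into $W$. The formulas follow from the exact sequence
$$0\to\mathcal W\to\mathcal W_{|\mathfrak X}\oplus\bigoplus_i\mathcal W_{|\mathfrak T_i}\to\bigoplus_iW\to0$$
and its twist by $\mathcal O(-o)$. For the last assertion, take $W=k[G]$.
\end{proof}

\subsection{The deformation ring}

Choose an embedding $G\subset L=\GL_n$. The quotient $Z=L/G$ is smooth and affine, of dimension $n^2$. Let $\mathfrak l$ be the Lie algebra of $L$, and let $T$ be the tangent space of $Z$ at its base point. Both are representations of $G$ of dimension $n^2$. The map $\mathfrak l\to T$ is not an isomorphism unless $G$ is \'etale. Denote the associated bundles by $\mathcal A$ and $\mathcal T$, and put
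$$\alpha_0=h^1(\mathfrak X,\mathcal A(-o)),\qquad \beta_0=h^1(\mathfrak X,\mathcal T(-o)),$$
$$\alpha=h^1(\mathfrak C_0,\mathcal A(-o)),\qquad \beta=h^1(\mathfrak C_0,\mathcal T(-o)).$$
With $d_i=\dim T^{\lambda_i}-\dim\mathfrak l^{\lambda_i}$, Lemma \ref{coh} gives
\begin{equation}\label{count}
\alpha-\beta=\alpha_0-\beta_0+\sum_id_i.
\end{equation}

For a local Artin $\Lambda$-algebra $A$ with residue field $k$, consider the deformations of the pointed torsor $P_0$ to $\mathfrak C_A$.

\begin{prop}\label{ring}
This deformation functor is pro-represented by a ring
$$R=\Lambda[[t_1,\dots,t_\alpha]]/(f_1,\dots,f_\beta).$$
The universal deformation comes from a pointed $G$-torsor $P\to\mathfrak C_R$. If $H$ and the $\lambda_i$ generate $G$, then $h^0(P_s,\mathcal O)=1$ for every $s\in\Spec R$.
\end{prop}

\begin{proof}
A pointed $G$-torsor amounts to an $L$-torsor $\mathcal E$ trivialised along $o$, together with a section $\sigma$ of $\mathcal E\times^LZ$ which is the base point along $o$.

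The deformations of $\mathcal E$ with its trivialisation are governed by $\mathcal A(-o)$. This bundle has $H^0=0$ by Lemma \ref{coh}, and $H^2=0$. So they are pro-represented by $\Lambda[[t_1,\dots,t_\alpha]]$.

The deformations of $\sigma$ are governed by $\mathcal T(-o)$, which also has $H^0=0$. By Lemma \ref{sections} of the appendix, the existence of a lift of $\sigma$, which is then unique, is expressed by $\beta$ equations.

A $G$-torsor is a finite locally free algebra with a coaction. So the universal deformation is algebraisable, by Grothendieck's existence theorem for proper stacks \cite{Ol}. The last assertion follows from Lemma \ref{coh} and semicontinuity, since $R$ is local.
\end{proof}

The same argument applies to the pointed torsor $P_{0|\mathfrak X}$ on the fixed handle. Its deformation ring $R_{\mathfrak X}$ is a quotient of $k[[t_1,\dots,t_{\alpha_0}]]$.

\subsection{Dimension of the closed fibre}

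Put $\overline R=R/\mathfrak m_\Lambda R$.

\begin{prop}\label{fibre}
We have $\dim\overline R\leq\dim R_{\mathfrak X}+\sum_id_i$.
\end{prop}

The proof rests on two lemmas. Together they say that the torsors on a tooth have exactly the number of moduli predicted by (\ref{count}).

\begin{lem}\label{tooth}
Let $A$ be a local Artin $k$-algebra with residue field $k$. Every deformation of $P_{0|\mathfrak T_i}$ over $A$, pointed above the node, is induced by a unique homomorphism $\boldsymbol\mu_{r,A}\to G_A$ lifting $\lambda_i$.
\end{lem}

\begin{proof}
Pull the torsor back to $\mathbb P^1_A$. The associated vector bundle is a deformation of the trivial one, hence is trivial. Its reduction to $G$ is then a morphism $\mathbb P^1_A\to Z$, which is constant because $Z$ is affine. So the torsor comes from $\Spec A$, and the point above $z=1$ trivialises it.

Its $\boldsymbol\mu_r$-equivariant structure is a morphism $\boldsymbol\mu_r\times\mathbb P^1_A\to G$. This too is constant along $\mathbb P^1$, and the cocycle condition says that it is a homomorphism.
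\end{proof}

\begin{lem}\label{hom}
The scheme $\HOM(\boldsymbol\mu_r,G)$ has dimension $\dim T^\lambda-\dim\mathfrak l^\lambda$ at a point $\lambda$.
\end{lem}

\begin{proof}
A representation of $\boldsymbol\mu_r$ is a grading. Hence the map
$$L\to\HOM(\boldsymbol\mu_r,L),\qquad x\mapsto x^{-1}\lambda x,$$
is smooth, of relative dimension $\dim\mathfrak l^\lambda$. On points with values in any $k$-algebra, $x^{-1}\lambda x$ factors through $G$ if and only if $xG\in Z$ is fixed by $\lambda$. So the inverse image of $\HOM(\boldsymbol\mu_r,G)$ in $L$ is the inverse image of the fixed scheme $Z^\lambda$ under the finite flat map $L\to Z$.

Since $\boldsymbol\mu_r$ is linearly reductive, $Z^\lambda$ is smooth, with tangent space $T^\lambda$ at the base point \cite[A.8.10]{CGP}. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fibre}]
Restriction to the handle gives a local homomorphism $R_{\mathfrak X}\to\overline R$. Its closed fibre classifies the deformations of $P_0$ on the fixed comb which are constant on the handle. Such a deformation is a collection of deformations on the teeth, pointed above the nodes.

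By Lemma \ref{tooth}, this closed fibre is the completed local ring of $\HOM(\boldsymbol\mu_r,G)^m$ at $(\lambda_1,\dots,\lambda_m)$. By Lemma \ref{hom}, it has dimension $\sum_id_i$.
\end{proof}

\subsection{Flatness}

Recall that a curve $Y$ is \emph{ordinary} if Frobenius is bijective on $H^1(Y,\mathcal O_Y)$.

\begin{prop}\label{flat}
Suppose that $D_0=\emptyset$, that $H$ is \'etale, and that the curve $Q$ is ordinary. Then $R$ is flat over $\Lambda$.
\end{prop}

\begin{proof}
We first show that $\dim R_{\mathfrak X}=0$. It suffices to show that every formal deformation of $P_{0|X}$ over $k[[t]]$ is constant.

Pull such a deformation back to $Q$. It becomes a deformation of the trivial torsor, so it reduces to $G^0$. Let $\mathcal E$ be the associated bundle of rank $n$. If $G^0$ has height at most $h$, the pull-back $F^{h*}\mathcal E$ by the absolute Frobenius is trivial.

Suppose that $\mathcal E$ is non-trivial. Then it has a cocycle $1+t^j\xi+O(t^{j+1})$, where $\xi$ has non-zero class in $H^1(Q,\mathcal O)\otimes\mathfrak l$. With $q=p^h$, the bundle $F^{h*}\mathcal E$ has the cocycle
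$$1+t^{jq}F^h(\xi)+O(t^{jq+1}).$$
The class of $F^h(\xi)$ is non-zero because $Q$ is ordinary, a contradiction.

So $\mathcal E$ is trivial. As in Lemma \ref{tooth}, the pointed torsor on $Q$ is then trivial too. Its descent datum to $X$ is a homomorphism $H\to G(k[[t]])=G(k)$, which is constant. This proves that $\dim R_{\mathfrak X}=0$.

On $X$, the bundles $\mathcal A$ and $\mathcal T$ have degree zero and the same rank. Since $h^0(\mathcal A(-o))=h^0(\mathcal T(-o))=0$, Riemann--Roch gives $\alpha_0=\beta_0$. Proposition \ref{fibre} and (\ref{count}) now give
$$\dim k[[t_1,\dots,t_\alpha]]/(\bar f_1,\dots,\bar f_\beta)=\dim\overline R\leq\alpha-\beta .$$
Hence the $\bar f_j$ form a regular sequence. By the local criterion of flatness \cite[\S22]{Ma}, $R$ is flat over $\Lambda$.
\end{proof}

\section{The existence theorem}

\subsection{Statement}

\begin{defi}
Let $K$ be an extension of $k$, and let $D=\{a_1,b_1,\dots,a_m,b_m\}$ consist of $2m$ distinct points of $X(K)$. We say that $D$ \emph{collides in pairs} if the closure in $X^{2m}$ of the point $(a_1,b_1,\dots,a_m,b_m)$ contains a point $(c_1,c_1,\dots,c_m,c_m)$, with the $c_i\in X(k)$ distinct.
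\end{defi}

This holds when the $2m$ points are independent generic points over $k$. It also holds for suitable sets $D$ defined over a field of transcendence degree one.

\begin{thm}\label{main}
Let $X$ be an ordinary curve of genus $g$ over $k$.
\begin{enumerate}
\item Let $G$ be a finite quotient of $\mathbf F_{g,m}$. Then $G$ is a quotient of $\pi(X,D)$ for every $D$ given by a $k$-point of some dense open subset of $X^{2m}$.
\item Suppose that $k$ is countable, and let $K$ be algebraically closed of infinite transcendence degree over $k$. For every set $D\subset X(K)$ of $2m$ points which collides in pairs, there is a surjective homomorphism
$$\pi(X_K,D)\twoheadrightarrow\mathbf F_{g,m}\otimes_kK.$$
\end{enumerate}
\end{thm}

\subsection{Proof}

We use two classical facts \cite{Cr}. As $X$ is ordinary, the maximal pro-$p$ quotient of its \'etale fundamental group is $\Phi_g$, by Shafarevich's theorem. The corresponding finite covers are again ordinary, by the Deuring--Shafarevich formula.

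Fix distinct points $o,c_1,\dots,c_m$ of $X(k)$. In case (2), the $c_i$ are those provided by the hypothesis on $D$. Above each of these points, choose a point of the universal pro-$p$ cover.

\subsubsection{One finite quotient}

Let $(G,\phi,\lambda_1,\dots,\lambda_m)$ be a finite quotient of $\mathbf F_{g,m}$. Let $H$ be the image of $\phi$, and let $Q\to X$ be the corresponding cover. Choose $r$ such that all the $\lambda_i$ factor through $\boldsymbol\mu_r$. We now have data as in \S\ref{data}, with $D_0=\emptyset$.

By Proposition \ref{flat}, $R$ is faithfully flat over $\Lambda$. So some point of $\Spec R$ lies above the generic point of $X^{2m}$. There all the $\varepsilon_i$ are non-zero. Proposition \ref{ring} therefore gives a $G$-torsor with $h^0=1$ on the root stack of $X$ along $2m$ generic points, over an extension of $k(X^{2m})$.

This torsor spreads out over a $k$-variety dominating $X^{2m}$. After shrinking that variety, all its fibres have $h^0=1$. The image of the variety contains a dense open subset of $X^{2m}$, and (1) follows from \S\ref{fund}.

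\subsubsection{Passage to the limit}

Since $k$ is countable, $\mathbf F_{g,m}$ is the limit of a sequence of finite quotients $G_\nu$. Choose corresponding integers $r_\nu$ with $r_\nu\mid r_{\nu+1}$. Let $R_\nu$ be the deformation rings, and $P_\nu$ the universal torsors.

Push $P_{\nu+1}$ forward along $G_{\nu+1}\to G_\nu$. The algebra of the resulting torsor is a vector bundle on the stack of $r_{\nu+1}$-th roots. Its weights lie in $\frac1{r_\nu}\mathbb Z$ on the closed fibre, hence everywhere. Pull-back from the stack of $r_\nu$-th roots is fully faithful, and its image consists exactly of the bundles with such weights. So the torsor descends to that stack.

The descended torsor is a deformation of the closed fibre of $P_\nu$. It defines a local $\Lambda$-homomorphism $R_\nu\to R_{\nu+1}$, compatible with the universal torsors.

The ring $R_\infty=\varinjlim R_\nu$ is a filtered colimit of flat local $\Lambda$-algebras along local homomorphisms. It is therefore faithfully flat over $\Lambda$, and so over the local ring of $X^{2m}$ at $(c_1,c_1,\dots,c_m,c_m)$. By hypothesis, $D$ defines a point of the spectrum of this local ring; call its residue field $k(D)$. Some point of $\Spec R_\infty$ lies above it.

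Over an extension of $k(D)$, we thus have a compatible sequence of pointed $G_\nu$-torsors on the root stacks of $(X,D)$, all with $h^0=1$. This sequence is defined over a countably generated extension of $k(D)$, which embeds in $K$ over $k(D)$. By \S\ref{fund}, it gives compatible surjections $\pi(X_K,D)\to G_\nu\otimes_kK$. This proves (2). \qed

\begin{rem}
Weights are constant in families. So the parabolic bundle attached to a representation $W$ of $\mathbf F_{g,m}$ has, at one point of the $i$-th pair, the weights of $\lambda_i$ on $W$. At the other point it has their opposites modulo $\mathbb Z$.
\end{rem}

\subsection{Arbitrary curves}

Without ordinarity, the proof of flatness breaks down. However, the excess of $\dim\overline R$ over $\alpha-\beta$ depends only on the handle.

\begin{thm}\label{adjoin}
Let $X$ be any smooth projective connected curve, and let $H$ be a finite quotient of $\pi(X,D_0)$. Let $G\supset H$ be a finite group scheme generated by $H$ and by subgroups of the form $\boldsymbol\mu_r$. Then $G$ is a quotient of $\pi(X,D)$ for some finite set $D\supset D_0$.
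\end{thm}

\begin{proof}
Choose $r$ such that $H$ comes from a torsor $Q$ on the stack of $r$-th roots of $D_0$, and such that $G$ is generated by $H$ and by finitely many homomorphisms $\boldsymbol\mu_r\to G$. Fix an embedding $G\subset\GL_n$. This determines $\beta_0$. Form a comb in which each of these homomorphisms is used on $\beta_0+1$ teeth, and let $m$ be the total number of teeth.

Since $\dim R_{\mathfrak X}\leq\alpha_0$, Proposition \ref{fibre} and (\ref{count}) give $\dim\overline R\leq\alpha-\beta+\beta_0$. By Proposition \ref{ring}, there is a prime $\mathfrak p$ of $R$ with $\dim R/\mathfrak p\geq2m+\alpha-\beta$. Let $e$ be the number of $\varepsilon_i$ which belong to $\mathfrak p$. Then
$$2m+\alpha-\beta\leq\dim R/\mathfrak p\leq(2m-e)+\dim\overline R.$$
Hence $e\leq\beta_0$.

Over $R/\mathfrak p$, the $e$ teeth with $\varepsilon_i\in\mathfrak p$ persist as components of the family. Remove them, and restrict the universal torsor to the remaining flat family. Its closed fibre is a comb which still carries each of the chosen homomorphisms. There the torsor has $h^0=1$, by Lemma \ref{coh}.

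By semicontinuity, the same holds on the generic fibre. That fibre is a root stack of $X$ along a finite set containing $D_0$. We conclude by spreading out and specialising to a $k$-point.
\end{proof}

\section{Parabolic bundles on the projective line}

\subsection{The number of marked points}

\begin{thm}\label{sharp}
For every $m\geq1$ there is a group scheme $G$ of height one, defined over $\mathbb F_p$ and generated by $m$ subgroups $\boldsymbol\mu_p$, with the following property. Over any algebraically closed field of characteristic $p$, if $G$ is a quotient of $\pi(\mathbb P^1,D)$, then $|D|\geq2m$.
\end{thm}

\begin{proof}
Let $\chi$ be the standard character of $\boldsymbol\mu_p$. Put $V=(\chi\oplus\chi^{-1})^{\oplus(m-1)}$ if $p$ is odd, and $V=\chi^{\oplus(m-1)}$ if $p=2$. Let $\boldsymbol\alpha_V$ be the Frobenius kernel of the vector group $V$, and let $G=\boldsymbol\alpha_V\rtimes\boldsymbol\mu_p$.

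The Lie algebra of $G$ is $k\tau\oplus V$, and $(\tau+v)^{[p]}=\tau+v$ for all $v\in V$. Let $v_j$ be a vector of the $j$-th summand of $V$ with non-zero component in each weight. Then $\tau,\tau+v_1,\dots,\tau+v_{m-1}$ generate the Lie algebra. So $G$ is generated by $m$ subgroups $\boldsymbol\mu_p$.

An equivariant linear form $V\to\chi^{\pm1}$ defines a $1$-cocycle of $G$. Coboundaries vanish on $\boldsymbol\alpha_V$, so $\dim H^1(G,\chi^{\pm1})\geq m-1$.

Suppose now that $G$ is a quotient of $\pi^N(\mathfrak X_r,o)$, and let $\mathcal L$ be the line bundle attached to $\chi$. The functor from representations of $G$ to vector bundles is exact and fully faithful, hence injective on extension classes. It follows that
$$h^1(\mathfrak X_r,\mathcal L)+h^1(\mathfrak X_r,\mathcal L^{-1})\geq2(m-1).$$

Let $D'\subset D$ be the set of points where $\mathcal L$ has a non-zero weight $w_x\in\,]0,1[$. It is non-empty, as $\mathcal L$ is non-trivial of degree zero. The bundles underlying $\mathcal L$ and $\mathcal L^{-1}$ are
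$$\mathcal O\Big(-\sum_{x\in D'}w_x\Big)\quad\text{and}\quad\mathcal O\Big(-\sum_{x\in D'}(1-w_x)\Big).$$
So the left-hand side above equals $|D'|-2$. Therefore $|D|\geq2m$.
\end{proof}

Together, Theorems \ref{main} and \ref{sharp} show that for $D$ generic in $\mathbb P^1(K)$, the largest $m$ such that $\pi(\mathbb P^1_K,D)$ surjects onto $\mathbf F_m\otimes_kK$ is $\lfloor|D|/2\rfloor$.

\subsection{Four points}

\begin{cor}
Let $k$ and $K$ be as in Theorem \ref{main}(2), and let $\lambda\in K-k$. There is a fully faithful exact tensor functor from the representations of
$$\big(\widehat{\mathbb Z}(1)*\widehat{\mathbb Z}(1)\big)\otimes_kK$$
to the essentially finite parabolic bundles on $(\mathbb P^1_K,\{0,1,\infty,\lambda\})$. Its image is stable under subobjects.
\end{cor}

\begin{proof}
The points $0,\varepsilon,1,1+\varepsilon$ have cross-ratio $(1-\varepsilon^2)^{-1}$. This equals $\lambda$ for some $\varepsilon\in K-k$. These four points then collide in pairs, and Theorem \ref{main}(2) applies.
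\end{proof}

\begin{rem}\label{special}
The conclusion can fail for $\lambda\in k$. For odd $p$, the dihedral group of order $2p$ is a quotient of $\mathbf F_2$. A tame cover with this group, branched within $\{0,1,\infty,\lambda\}$, is an \'etale $\mathbb Z/p$-cover of the Legendre curve of parameter $\lambda$. No such cover exists when that curve is supersingular.
\end{rem}

\subsection{Three points}

\begin{thm}\label{three}
Every finite $k$-group scheme is a subquotient of the monodromy group of an essentially finite parabolic bundle on $(\mathbb P^1,\{0,1,\infty\})$.
\end{thm}

\begin{proof}
By Lemma \ref{gen}, we may assume that the group $G$ is a quotient of some $\mathbf F_m$. The points with coordinates in $\overline{\mathbb F}_p^{\,\times}$ are dense in $(\mathbb P^1)^{2m}$. By Theorem \ref{main}(1), $G$ is therefore a quotient of $\pi(\mathbb P^1,\boldsymbol\mu_N(k))$ for some $N$ prime to $p$. Let $P$ be the corresponding torsor, on the stack $\mathfrak Y$ of $r$-th roots along $\boldsymbol\mu_N(k)$.

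The map $x\mapsto x^N$ makes $\mathfrak Y$ an \'etale $\boldsymbol\mu_N$-torsor over the root stack $\mathfrak Y'$ of $\mathbb P^1$ with orders $N,r,N$ at $0,1,\infty$. The fibre product over $\mathfrak Y$ of the $N$ translates of $P$ is a torsor over $\mathfrak Y'$ under $G^N\rtimes\boldsymbol\mu_N$.

The monodromy group of this torsor contains the image of the fundamental group scheme of $\mathfrak Y$ in $G^N$. That image maps onto $G$ by the first projection.
\end{proof}

\appendix

\section{Deformations of a section}

We recall the standard count of equations, in the form used in Proposition \ref{ring}.

Let $(S,\mathfrak m)$ be a complete noetherian local $\Lambda$-algebra with residue field $k$. Suppose given smooth affine morphisms $\mathfrak Z_N\to\mathfrak C_{S/\mathfrak m^N}$, each with a section along $o$, compatible as $N$ varies. Let $\sigma_0$ be a section over $\mathfrak C_0$ with the prescribed value at $o$. Put $\mathcal N=\sigma_0^*T_{\mathfrak Z_1/\mathfrak C_0}(-o)$. By a \emph{lift} we mean a lift of $\sigma_0$ with the prescribed value along $o$.

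\begin{lem}\label{sections}
Assume that $H^0(\mathcal N)=0$. There is an ideal $J\subset\mathfrak m$, generated by $h^1(\mathcal N)$ elements, with the following property. A lift exists over a local Artin $S$-algebra $A$ with residue field $k$ if and only if $JA=0$, and it is then unique.
\end{lem}

\begin{proof}
Consider a surjection of such algebras whose kernel $I$ is killed by the maximal ideal. By smoothness, the obstruction to extending a lift across it is an element of $H^1(\mathcal N)\otimes_kI$, functorial in the surjection. The extensions, when they exist, form a torsor under $H^0(\mathcal N)\otimes_kI=0$. So lifts are unique.

By uniqueness and flatness, lifts over $S/J'$ and $S/J''$ glue to a lift over $S/(J'\cap J'')$. Hence there is a smallest ideal $J_N\supset\mathfrak m^N$ modulo which a lift exists, and $J_N=J_{N+1}+\mathfrak m^N$. Put $J=\bigcap_NJ_N$. Then $J_N=J+\mathfrak m^N$, so a lift exists whenever $JA=0$.

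Conversely, suppose that a lift exists over $A$. Let $S_j$ be the image of $S$ in $A/\mathfrak m_A^j$. The kernel of $S_{j+1}\to S_j$ injects into $\mathfrak m_A^j/\mathfrak m_A^{j+1}$. Functoriality of the obstruction shows, by induction on $j$, that a lift exists over each $S_j$. Hence $JA=0$.

For large $N$, the Artin--Rees lemma identifies the kernel of
$$S/(\mathfrak mJ+\mathfrak m^N)\to S/(J+\mathfrak m^N)$$
with $J/\mathfrak mJ$. The obstruction for this surjection has $h^1(\mathcal N)$ components in $J/\mathfrak mJ$, and a lift exists modulo these components. By minimality of $J_N$, they span $J/\mathfrak mJ$. Nakayama's lemma concludes the proof.
\end{proof}

\end{document}
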